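\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\vpm}{\widehat{\sigma}^2_{(SMALL/p)}}
\newcommand{\vlay}{\widehat{\sigma}^2_{(LAY)}}
\newcommand{\vL}{\widehat{\sigma}^2_{L}}
\newcommand{\vLt}{\widetilde{\sigma}^2_{L}}
\newcommand{\vad}{\widehat{\sigma}^2_{(ADAPT)}}

\begin{document}
\title{Conservative and Asymptotically Exact Variance Estimation for Small Blocks Formed After Sampling}
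\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pashley and Miratrix gave a conservative variance estimator for experiments whose blocks may contain a single treated or control unit. Their guarantee requires every block to hold fewer than half of the units, and it does not cover population inference when blocks are formed after simple random sampling, a case they left open. We construct a nonnegative estimator that is conservative at every sample size, for all block sizes, and for every rule that forms the blocks from covariates. For optimal or greedy blocking with bounded block sizes it is also asymptotically unbiased and consistent. The only assumption on the population is that the outcomes have finite variance. We then show that two natural strengthenings are impossible. Exact unbiasedness under homogeneity cannot be kept, even for optimal pair matching in the plane, and our condition on the blocks cannot be relaxed to the usual one that matches become close.
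\end{abstract}

\section{Introduction}

In many blocked experiments the sample comes first. The experimenter records covariates and then passes them to a matching algorithm. If a resulting block has only one treated or one control unit, a ``small block,'' its variance cannot be estimated from that block alone. \citet[Theorem 3.4.1]{PM} gave an estimator for small blocks of varying size. It is conservative for the finite sample variance, provided each block holds fewer than half of the units, and it is unbiased when the block average effects are equal. This guarantee extends to stratified sampling. It does not extend to inference on the population average effect when blocks are formed from a simple random sample. For that framework they found an estimator only when every block has two units in each arm (their Theorem 4.2.1), and they posed the small block case as an open problem (their Sections 4.5 and 7).

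The work since then offers guarantees of two kinds. Design-based estimators, most recently those of \citet{BHRST}, are conservative at every sample size but ignore sampling uncertainty. The estimators of \citet{BRS} and \citet{Cyt} account for sampling and are consistent, but their guarantees are asymptotic and need the matches to become close. To our knowledge no estimator for small blocks has been shown to be both conservative for the population variance at each sample size and asymptotically unbiased.

Our main result, Theorem~\ref{thm:main}, gives one. It is conservative in the finite sample, under stratified sampling, and under simple random sampling with any blocking rule, with no restriction on block sizes. Under simple random sampling its bias is $o(1/n)$ whenever the blocks are \emph{local}, as optimal and greedy blockings are. No smoothness or density assumption is made, and the covariates may have any distribution on $\RR^d$. In the same setting the estimator of Pashley and Miratrix has bias of order $1/n$ whenever the covariates predict the treatment effect.

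The idea is to give up on analyzing the experimenter's blocks. We sort the units ourselves into larger cells, whose sampling behavior we know exactly, and estimate the variance from the cell totals. Each block that straddles two cells is charged an extra term. Validity then holds for any blocks, and their quality affects only how many are charged.

Our estimator is in general not exactly unbiased under homogeneous effects, and locality is stronger than the usual close matching condition. Theorems~\ref{thm:noexact} and~\ref{thm:notight} show that no estimator with our guarantee can restore the first or work under the second.

Section~\ref{sec:setup} gives notation. Section~\ref{sec:est} introduces the estimator and its finite sample bias, and Section~\ref{sec:pop} treats simple random sampling. All proofs are in the Supplementary Material that follows the references.

\section{Overall setup and notation}\label{sec:setup}

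Unit $i=1,\dots,n$ has covariates $X_i\in\RR^d$, potential outcomes $Y_i(t)$ and $Y_i(c)$, and effect $\delta_i=Y_i(t)-Y_i(c)$. The units are partitioned into blocks $B_1,\dots,B_K$, with $K\ge2$. Block $k$ has $n_k$ units, and $b=\max_kn_k$. Independently across blocks, complete randomization puts $n_{z,k}\ge1$ units of block $k$ in arm $z\in\{t,c\}$. We observe the arm $Z_i$ and the outcome $Y_i^{obs}=Y_i(Z_i)$. With $\bar Y_k^{obs}(z)$ the observed mean of arm $z$ in block $k$, set
\[
\htau_k=\bar Y_k^{obs}(t)-\bar Y_k^{obs}(c),\qquad \htau=\sum_k\frac{n_k}{n}\htau_k .
\]
We consider three frameworks. Throughout, potential outcomes have finite variance.
\begin{enumerate}[label=(\alph*)]
\item \underline{Finite sample:} We condition on $\cS$, which denotes everything except the treatment assignment.
\item \underline{Stratified sampling:} The blocks are fixed, and block $k$ is an independent i.i.d.\ sample from stratum $k$. Here $X_i$ is the stratum label.
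\item \underline{Simple random sampling (SRS):} The triples $(X_i,Y_i(t),Y_i(c))$ are i.i.d. A \emph{blocking rule} then chooses the blocks and the $n_{z,k}$ as a measurable function of $X_1,\dots,X_n$ and independent randomness.
\end{enumerate}
An \emph{estimator} is a function of the covariates, blocks, assignments and observed outcomes, and possibly of independent randomness. It is \emph{conservative} if its expectation is at least the variance of $\htau$.

Let $\tau_{k,\cS}$ and $\tau_{\cS}$ be the means of the $\delta_i$ in block $k$ and in the sample, and let $S^2(tc)$ be their sample variance. Under SRS, write $f(x)=\EE[\delta_i\mid X_i=x]$. The law of total variance gives
\begin{equation}\label{eq:VS}
\var(\htau\mid SRS)=\EE[V_{\cS}],\qquad V_{\cS}=\var(\htau\mid\cS)+\frac{S^2(tc)}{n}.
\end{equation}

The estimator of \citet{PM}, for $b<n/2$, is
\[
\vpm=\sum_ka_k(\htau_k-\htau)^2,\qquad a_k=\frac{n_k^2}{(n-2n_k)\big(n+\sum_l n_l^2/(n-2n_l)\big)} .
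\]
Their theorem states that its finite sample bias is $\sum_ka_k(\tau_{k,\cS}-\tau_{\cS})^2$. This bias need not cover the second term of $V_{\cS}$. For example, let $X_i$ be a fair sign, let $Y_i(t)=X_i=-Y_i(c)$, and pair opposite signs as far as possible. Then $\htau=2\bar X$ has variance $4/n$. But $\sum_k\htau_k^2=2|\sum_iX_i|$, so $\EE[\vpm]=O(n^{-3/2})$. The same failure affects every estimator bounded by a multiple of $n^{-2}\sum_k\htau_k^2$, including those of \citet{BRS} and \citet{BHRST}.

\section{Variance estimation}\label{sec:est}

\subsection{Sorting units into cells}

A \emph{layout} is built in three steps.
\begin{enumerate}
\item Set aside units $1,\dots,m$ as \emph{pilots}, for a fixed $m\ge0$. Choose a total order on $\RR^d$, measurably, from the pilots' covariates and independent randomness.
\item Sort the other units by this order. Break ties by block label and then by unit label.
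\item Take disjoint runs of consecutive positions, fixed in advance, as \emph{groups}. Divide each group into two or more consecutive \emph{cells} of equal size. Some units may be left ungrouped.
\end{enumerate}
A block is \emph{cut} if it is not contained in a single cell. For $v\in\RR^n$ and a group $g$ of $N$ units with cells of size $L$, define
\[
\Delta_g(v)=\sum_{\substack{i\ne j\text{ in }g\\ \text{same cell}}}v_iv_j-\frac{L-1}{N-L}\sum_{\substack{i,j\text{ in }g\\ \text{different cells}}}v_iv_j ,
\]
with both sums over ordered pairs, and let
\begin{equation}\label{eq:q}
q(v)=v'Mv=\frac1{n(n-1)}\Big[\sum_i(v_i-\bar v)^2+\sum_g\Delta_g(v)\Big].
\end{equation}
Without the $\Delta_g$ terms, $q(\delta)$ would be $S^2(tc)/n$. These terms make $q$ depend on a cell only through its total, so that effects need not be separated within an uncut block.

\subsection{The estimator}

Let $k^+$ be the block after $k$, cyclically. For $i\in B_k$, set
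\[
\widehat Y_i(z)=\bar Y^{obs}_{k^+}(z)+\frac{n_k}{n_{z,k}}\II\{Z_i=z\}\big(Y_i^{obs}-\bar Y^{obs}_{k^+}(z)\big),\qquad u_i=\widehat Y_i(t)-\widehat Y_i(c).
\]
This is a Horvitz--Thompson estimate of $\delta_i$, centered using another block as in \citet{AM}. The $u_i$ average to $\htau_k$ over block $k$.

\medskip\noindent\textbf{Layout Variance Estimator:}
\begin{equation}\label{eq:lay}
\vlay=q(u)+\sum_{k\text{ cut}}\frac{n_k^2}{n^2}(\htau_k-\htau_{k^+})^2 .
\end{equation}
Adding a constant to the outcomes in either arm leaves it unchanged.

\subsection{Finite sample bias of the estimator}

\begin{theorem}\label{thm:fin}
For every layout and all block sizes, $\vlay\ge0$ and
\[
\EE\big[\vlay\mid\cS\big]-\var(\htau\mid\cS)\ \ge\ q(\delta)\ \ge\ 0 .
\]
If no block is cut, the bias equals $q(\delta)$, and it is zero when the block average effects are equal. The same holds under stratified sampling, with $\delta_i$ replaced by its stratum mean.
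\end{theorem}

See Supplementary Material~\ref{app:lay} for the proof. The point of this form of the bias is that, on average over samples, $q(\delta)$ always covers the second term of $V_{\cS}$.

\section{Infinite Population Inference}\label{sec:pop}

In this section all expectations are under SRS, and $V=\var(\htau\mid SRS)$.

\medskip\noindent\textbf{Related work}\\
Comparing neighboring totals is the collapsed strata method of \citet{HHM}. It was adapted to paired experiments by \citet{AI} and to population inference by \citet{BRS} and \citet{Cyt}. The last two papers also use space-filling orders, to construct or analyze matches. These methods compare the experimenter's own blocks, as do the conservative estimators of \citet{Imai}, \citet{Fog} and \citet{BHRST}. Our cells are formed separately from the blocks. The order in Section~\ref{sec:local} borrows two tools from computational geometry: the random shift of \citet{Arora} and the compressed quadtree \citep[see][]{HP}.

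\subsection{Simple random sampling, arbitrary blocks}

\begin{theorem}\label{thm:srs}
For every layout, population and blocking rule,
\[
\EE\big[\vlay\big]-V\ \ge\ \frac1{n(n-1)}\sum_g\EE\,\Delta_g\big(f(X_1),\dots,f(X_n)\big)\ \ge\ 0 .
\]
The first inequality is an equality if no block is ever cut.
\end{theorem}

The proof is in Supplementary Material~\ref{app:lay}.

\begin{remark}
Suppose blocks of equal size are formed by sorting one covariate. We may take no pilots and use the blocks as cells. A single group then gives the classical estimator $\sum_k(\htau_k-\htau)^2/(K(K-1))$. For pairs with $K$ even, groups of two cells give
\[
\frac2{n-1}\Big[\frac1K\sum_k\htau_k^2-\frac1K\sum_{g}\htau_{2g-1}\htau_{2g}-\frac12\htau^2\Big],
\]
which is $n/(n-1)$ times the estimate of $V$ given by \citet{BRS}. Both are therefore conservative for sorted blocks, and unbiased when $f$ is constant.
\end{remark}

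\subsection{Simple random sampling, local blocks}\label{sec:local}

The diameter of a set of units is the Euclidean diameter of their covariates. A blocking is \emph{$\kappa$-local} if, for every $r\ge0$, each set of units of diameter at most $r$ has at most $\kappa$ members in blocks of diameter greater than $r$. In words, units that are close together are not all matched far away. A sequence of rules is \emph{local} if its block sizes are bounded and, for some $\kappa$, its blocking is $\kappa$-local with probability tending to one. A change of norm changes only $\kappa$.

\begin{proposition}\label{prop:local}
The following blockings are $\kappa$-local, with $\kappa$ depending only on $b$ and $d$.
\begin{enumerate}[label=(\alph*)]
\item Optimal blocking, which minimizes $\sum_k\sum_{i<j\text{ in }B_k}\|X_i-X_j\|$ among blockings with the same block sizes.
\item Greedy blocking, in which each block in turn is a set of the required size with least diameter among the remaining units.
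\end{enumerate}
\end{proposition}

We now give a layout that cuts few local blocks. Shift the grid of half-open unit cubes by an independent uniform vector in $[0,1)^d$. Halve each cube repeatedly, cycling through the coordinates, and call the cubes and all the resulting pieces \emph{boxes}. Order the unit cubes lexicographically. Within a box, put the lower half first, except that a half with no pilot always precedes a half with a pilot. This defines a total order in which every box is an interval.

Given $L\ge1$, take $m=\lceil n/\sqrt L\rceil$ pilots. Divide the sorted units into consecutive groups of two cells of size $L$, leaving fewer than $2L$ units over. Write $\vL$ for the estimator~\eqref{eq:lay} with this layout.

\begin{theorem}\label{thm:fixedL}
For every population and every local sequence of rules,
\[
\lim_{L\to\infty}\ \limsup_{n\to\infty}\ n\big(\EE[\vL]-V\big)=0 .
\]
In contrast, $\liminf_n n\big(\EE[\vpm]-V\big)\ge\var(f(X_1))$.
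\end{theorem}

See Supplementary Material~\ref{app:local} for proofs of both results.

\begin{remark}
In a hybrid design, a cut block with at least two units in each arm need not be charged. For $K\ge3$, its term in~\eqref{eq:lay} may be replaced by $\sum_{i\ne j\text{ in }B_k}(n^{-2}-M_{ij})(u_iu_j-\widehat P_{ij})$, where $\widehat P_{ij}$ is the Horvitz--Thompson estimate of $\delta_i\delta_j$. Nonnegativity is then no longer guaranteed. The bias inequalities of Theorems~\ref{thm:fin} and~\ref{thm:srs} still hold, and the first claim of Theorem~\ref{thm:fixedL} needs bounded size and locality only for the small blocks.
\end{remark}

How fast $L$ may grow depends on the unknown roughness of $f$. We can let the data choose by taking the smallest estimate and adding a term that pays for the selection. Let $\Lambda=\lceil\log n\rceil$, and let $\vLt$ be $\vL$ computed from the truncated outcomes $Y_i^{obs}\II\{|Y_i^{obs}|\le\Lambda\}$.

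\medskip\noindent\textbf{Adaptive Variance Estimator:}
\begin{gather*}
\vad=\min_{1\le L\le\Lambda}\vLt+R,\\
R=\frac{12b}{n^2}\sum_k\sum_{i\in B_k}\frac{n_k}{n_{Z_i,k}}(Y_i^{obs})^2\,\II\{|Y_i^{obs}|>\Lambda\}+\frac{50\,b^3\Lambda^5}{n^{3/2}} .
\end{gather*}

\begin{theorem}[Main result]\label{thm:main}
The estimator $\vad$ is nonnegative and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $n$ and all block sizes, it is conservative in the finite sample, under stratified sampling, and under SRS with any blocking rule.
\item Under SRS, for every population and every local sequence of rules,
\[
n\big(\EE[\vad]-V\big)\to0\qquad\text{and}\qquad n\,\EE\big|\vad-V_{\cS}\big|\to0 .
\]
\end{enumerate}
\end{theorem}

The proof is in Supplementary Material~\ref{app:adapt}. In particular, whenever $nV_{\cS}$ converges in probability to a constant, $n\vad$ is consistent for that constant.

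\subsection{Limits on what an estimator can achieve}

For pairs, $\vpm$ is unbiased under SRS whenever the potential outcomes are independent of the covariates. This is a weak population version of its unbiasedness under equal block effects. With two or more covariates, even this version is incompatible with being conservative.

\begin{theorem}\label{thm:noexact}
Let $d\ge2$, let $n\ge4$ be even, and form pairs by optimal or greedy blocking. No estimator is both conservative under SRS for every population and unbiased whenever the potential outcomes are independent of the covariates.
\end{theorem}

Next, call a sequence of rules \emph{tight} if $n^{-1}\sum_k\diam(B_k)^2\to0$ in probability. This is the close matching condition used by \citet{BRS} and \citet{Cyt}. It cannot replace locality in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:notight}
Let $d=1$. For even $n$, let $T_n$ be a nonnegative estimator that is conservative under SRS for every population and every pairing rule. Then for some fixed population with binary outcomes and some tight sequence of pairing rules, $\limsup_n n(\EE[T_n]-V)>0$.
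\end{theorem}

Neither theorem restricts the estimator to be quadratic. See Supplementary Material~\ref{app:imp} for proofs.

\section{Discussion}

A Neyman-style guarantee is available for small blocks formed after sampling, whatever algorithm formed them. For optimal and greedy blocking it costs nothing to first order. It does cost exact unbiasedness under homogeneity, and for some tight rules it has a first-order cost.

Several things remain undone. The constants in $R$ are crude and depend on the scale of the outcomes, so $\vad$ is mainly of theoretical use. In practice one would use $\vlay$ with a layout fixed in advance, but we have not studied its numerical performance, and our bound on the share of cut blocks decays slowly when $d$ is large. We have not found the exact boundary between locality and tightness. Finally, our guarantees at fixed $n$ concern expectations, not the coverage of confidence intervals.

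\appendix
\begin{center}{\bf\Large Supplementary Material}\end{center}

\section{Bias of $\vlay$}\label{app:lay}

\subsection{Properties of $q$}

Each row of coefficients in $\Delta_g$ sums to zero, so $\Delta_g$ and $q$ are unchanged when a constant is added to $v$. We can also write
\begin{equation}\label{eq:Delta}
\Delta_g(v)=\frac{N-1}{N-L}\sum_{i\ne j,\text{ same cell}}v_iv_j-\frac{L-1}{N-L}\sum_{i\ne j\text{ in }g}v_iv_j .
\end{equation}
Let $SS_g(v)=\sum_{i\in g}(v_i-\bar v_g)^2$. Centering $v$ at its group mean $\bar v_g$ in~\eqref{eq:Delta} gives
\[
SS_g(v)+\Delta_g(v)=\frac{N-1}{N-L}\sum_{\text{cells of }g}\Big(\sum_{i\in\text{cell}}(v_i-\bar v_g)\Big)^2\ge0 .
\]
Since $\sum_i(v_i-\bar v)^2\ge\sum_gSS_g(v)$, the symmetric matrix $M$ is positive semidefinite. From~\eqref{eq:q}, $M_{ij}=n^{-2}$ when $i=j$ or when $i,j$ share a cell. Hence $|M_{ij}|\le n^{-2}$ for all $i,j$, and $q$ depends on the entries in a cell only through their total. If $v$ is supported on one cell, then $q(v)=n^{-2}(\sum_iv_i)^2$.

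\subsection{Proof of Theorem~\ref{thm:fin} (Finite sample and stratified sampling)}

\begin{proof}
In either framework, condition on the layout, so that the data $\xi_1,\dots,\xi_K$ of the blocks are independent. Let $\mu_i$ be $\delta_i$ in the finite sample and its stratum mean under stratified sampling, and put $e=u-\mu$. For $i\in B_k$, the variable $e_i$ has mean zero given $(\xi_l)_{l\ne k}$. Thus $\EE q(u)=q(\mu)+\EE q(e)$.

Let $p_k=\EE[e\mid\xi_k]$. This vector is supported on $B_k$, and its entries sum to $n_k(\htau_k-\EE\htau_k)$. The vectors $p_1,\dots,p_K$ and $p_0=e-\sum_kp_k$ are orthogonal for the form $\EE[v'Mw]$, because the $p_k$ are independent with mean zero and $\EE[p_0\mid\xi_k]=0$. Therefore
\[
\EE q(e)=\EE q(p_0)+\sum_k\EE q(p_k)\ \ge\sum_{k\text{ not cut}}\frac{n_k^2}{n^2}\var(\htau_k).
\]
For a cut block, independence gives $\EE(\htau_k-\htau_{k^+})^2\ge\var(\htau_k)$. Since $\var(\htau)=\sum_kn_k^2\var(\htau_k)/n^2$, the inequality follows.

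If no block is cut, $q$ depends only on block totals. Those of $p_0$ vanish, so we have equality. If also the block average effects are equal, $\mu$ has the block totals of a constant vector and $q(\mu)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:srs} (Simple random sampling)}

The joint law of the $\Delta_g(\delta)$ does not depend on how ties are broken, as long as the outcomes are not used. Indeed, the sorted covariates are unaffected, and given the covariates, blocks and order, the effects are independent with laws determined by their own covariates. When studying this law we therefore break ties by i.i.d.\ uniform variables. A unit's \emph{key} is its covariate together with its uniform variable. We need an elementary fact about order statistics.

\begin{lemma}\label{lem:sort}
Take any collection of groups, no two adjacent in the sorted list. There is a $\sigma$-field given which their $\Delta_g(\delta)$ are independent with nonnegative means.
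\end{lemma}

\begin{proof}
Condition on the pilots and the order. The other units are i.i.d.\ with distinct keys. Condition also on the set of labels in each chosen group and on the values of all remaining units. Given those values, the label sets occupy their prescribed positions exactly when each of their keys falls in a specified gap between the remaining keys. The gaps are distinct for distinct groups. This is a product event, so the groups are conditionally independent and each is an i.i.d.\ sample.

Fix one group. By shift invariance, assume its effects have conditional mean zero. The second sum in~\eqref{eq:Delta} then has mean zero. For the first, fix $i\ne j$ and condition on the other keys $U_1<\dots<U_{N-2}$ of the group, with $U_0=-\infty$ and $U_{N-1}=\infty$. Both units fall in the cell with positions $a+1,\dots,a+L$ exactly when both keys lie in $I=(U_a,U_{a+L-1})$. The corresponding term has conditional mean $(\EE[\delta_i\II\{\text{key}_i\in I\}\mid U])^2\ge0$.
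\end{proof}

\begin{proof}[Proof of the theorem]
By Theorem~\ref{thm:fin} and~\eqref{eq:q},
\begin{equation}\label{eq:key}
\EE\big[\vlay\mid\cS\big]\ \ge\ V_{\cS}+\frac1{n(n-1)}\sum_g\Delta_g(\delta),
\end{equation}
with equality if no block is cut. Lemma~\ref{lem:sort} gives $\EE\Delta_g(\delta)\ge0$. As $\Delta_g$ has no squared terms, its mean is unchanged when each $\delta_i$ is replaced by $f(X_i)$. Now take expectations and use~\eqref{eq:VS}.
\end{proof}

\section{Bias for local blocks}\label{app:local}

\subsection{Proof of Proposition~\ref{prop:local} (Optimal and greedy blocking)}

\begin{proof}
For (b), suppose $b$ units in a set of diameter at most $r$ all lie in blocks of larger diameter. When the first of these blocks was formed, a subset of those $b$ units was a better choice. So $\kappa=b-1$ works.

For (a), put $\eta=1/(4b^2)$. Suppose a set of diameter at most $r$ has more than $\kappa$ members in blocks of diameter greater than $r$. Choose one such member in each of these blocks as its anchor. Write a block with anchor $a$, diameter $\lambda$ and size $s$ as $\{a\}\cup\{a+\lambda v_l:1\le l<s\}$, with $\|v_l\|\le1$. If $\kappa$ is large enough in terms of $b$ and $d$, the pigeonhole principle gives $s$ blocks of a common size $s$, indexed by $h=1,\dots,s$, with
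\[
\|a_h-a_{h'}\|\le\eta r,\qquad\|v_{hl}-v_{1l}\|\le\eta,\qquad r<\lambda_1\le\lambda_h .
\]
Rescale so that $\lambda_1=1$. Write $v_l=v_{1l}$, $A=\sum_l\|v_l\|$ and $W=\sum_{j<l}\|v_j-v_l\|$. The triangle inequality gives $A\ge1$ and $W\le(s-2)A$.

For each $h\ge2$, exchange the anchor $a_h$ with the unit $a_1+v_{h-1}$ of block 1. Block 1 now consists of the anchors, so its cost falls from $A+W$ to at most $b^2\eta$. In block $h$, the distance from $a_h+\lambda_hv_{hl}$ to the exchanged unit rises by at most
\[
\eta+(\lambda_h-1)\|v_{hl}\|+\|v_{hl}-v_{h-1}\|-\lambda_h\|v_{hl}\|\ \le\ \|v_l-v_{h-1}\|-\|v_l\|+3\eta .
\]
These rises sum to at most $2W-(s-1)A+3b^2\eta$. The total change is at most $W-sA+4b^2\eta\le-2A+1<0$, contradicting optimality.
\end{proof}

\subsection{Counting the cut blocks}

\begin{lemma}\label{lem:cut}
For a local sequence of rules and the layout of $\vL$,
\[
\limsup_n\ n^{-1}\EE[\#\{k:B_k\text{ is cut}\}]\le C L^{-1/(2d+2)},
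\]
where $C$ depends only on $\kappa$ and $d$.
\end{lemma}

\begin{proof}
\emph{Shells.} Any two boxes are nested or disjoint. Let $\Pi$ range over the nonempty sets that occur as the set of pilot locations in some box. These sets are also nested or disjoint, so there are fewer than $2m$ of them. The boxes with a given $\Pi$ form a chain. Let $Q_\Pi$ be the largest and $Q'_\Pi$ their intersection, which is a box if $|\Pi|\ge2$ and a single point otherwise. Call $Q_\Pi\setminus Q'_\Pi$ a \emph{shell}.

A point that is not a pilot location lies in this shell exactly when the smallest box containing it and a pilot has pilot set $\Pi$. So the shells and the pilot locations partition the unit cubes that contain pilots. Call these the \emph{parts}. Halves without pilots come first, so each shell is an interval of the order. Let $\mathcal A$ consist of the boxes $Q_\Pi$ and the pilot locations, so $|\mathcal A|\le3m$. For two points in different parts, some member of $\mathcal A$ contains exactly one of them.

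\emph{Shells hold few units.} We claim that two given non-pilot units share a shell with probability at most $3/(m+1)$. Fix the shift and $m+2$ labeled points. Call $j$ a companion of $i$ if they share a shell when the other $m$ points are the pilots. By exchangeability, it suffices to show that each $i$ has at most three companions.

If another point coincides with $x_i$, only that point can be a companion, since otherwise $x_i$ is a pilot location. If not, take the smallest box containing $x_i$ and another point, and let $J$ be the other labels in it. (If there is no such box, $i$ has no companion.) For a companion $j$ with $J\ne\{j\}$, the shared shell is that of $\Pi=\{x_l:l\in J\setminus\{j\}\}$. If $j\notin J$, then $Q_\Pi$ contains exactly the labels $J\cup\{i,j\}$. The boxes containing $x_i$ are nested, so there is at most one such $j$. If $j\in J$, then either $J=\{j\}$, or $Q'_\Pi$ contains all of $J$ except $j$. In the latter case $j$ is the only member of $J$ in its half of the smallest box containing $J$. So at most two companions lie in $J$, proving the claim.

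Writing $N_\Pi$ for the number of units in the shell of $\Pi$, we obtain
\begin{equation}\label{eq:shell}
\EE\sum_\Pi N_\Pi^2\le n+\frac{3n^2}{m+1}\le4n\sqrt L .
\end{equation}

\emph{The count.} The event that the blocking is not $\kappa$-local contributes $o(n)$. Put $\epsilon=L^{-1/(2d+2)}$. Every cut block is of one of four types.

\begin{enumerate}
\item It contains a pilot, a leftover unit, or a unit in a unit cube without pilots. There are at most $m+2L$ units of the first two kinds. The expected number of the third kind is at most $n\sum_Q P(Q)(1-P(Q))^m$, where $Q$ runs over unit cubes and $P$ is the covariate law. This is $o(n)$ by dominated convergence, also after averaging over the shift.

\item It is split by some $A\in\mathcal A$, and its diameter exceeds $\epsilon\diam(A)$. Cover $A$ by $\lceil1/\epsilon\rceil^d$ sets of diameter at most $\epsilon\diam(A)$. By locality there are at most $3m\kappa\lceil1/\epsilon\rceil^d$ such blocks.

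\item It is split by some $A\in\mathcal A$, and its diameter $\ell>0$ is at most $\epsilon\diam(A)$. The sides of $A$ differ by at most a factor of two. So $A$ is a union of cubes of the shifted grid of side $h\le1$, where $h$ is the least power of two that is at least $\ell/(2\sqrt d\,\epsilon)$. The block is therefore split by that grid. Given the covariates and blocks, this has probability at most $d\ell/h\le2d^{3/2}\epsilon$.

\item It lies within one part and straddles one of the at most $n/L$ boundaries between cells. A block at a single location is consecutive in the sorted list, so each boundary cuts at most one of these. Each boundary also falls inside at most one shell. By Cauchy--Schwarz and~\eqref{eq:shell}, the expected number of units in such shells is at most $(n/L)^{1/2}(4n\sqrt L)^{1/2}=2nL^{-1/4}$.
\end{enumerate}
Now $m/n\to L^{-1/2}=\epsilon^{d+1}$ and $L^{-1/4}\le\epsilon$. Each type thus contributes at most $C\epsilon n+o(n)$.
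\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixedL} (Fixed cell size)}

\begin{proof}
Block sizes are bounded, so $K\ge3$ for large $n$. Let $e^{(k)}$ be $u-\delta$ with the entries outside $B_k$ set to zero. Given $\cS$, it depends only on the assignments in blocks $k$ and $k^+$, and it has mean zero given all assignments outside block $k$. For $k\ne l$, either $k\ne l^+$ or $l\ne k^+$, so $e^{(k)}$ and $e^{(l)}$ are uncorrelated. Hence
\begin{multline}\label{eq:exact}
\EE[\vL\mid\cS]=V_{\cS}+\frac{\sum_g\Delta_g(\delta)}{n(n-1)}\\
+\sum_{k\text{ cut}}\Big\{\EE\Big[q(e^{(k)})+\frac{n_k^2}{n^2}(\htau_k-\htau_{k^+})^2\,\Big|\,\cS\Big]-\frac{n_k^2}{n^2}\var(\htau_k\mid\cS)\Big\}.
\end{multline}

\emph{The cut blocks.} Put $W_i=Y_i(t)^2+Y_i(c)^2$. Since $|M_{ij}|\le n^{-2}$, the term for block $k$ is at most $Cn^{-2}\max_{i\in B_k\cup B_{k^+}}W_i$, where $C$ depends only on a bound for $n_k$. For any $T>0$, the expectation of the last sum, multiplied by $n$, is thus at most
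\[
C\Big(T\,\frac{\EE[\#\text{ cut blocks}]}{n}+2\,\EE\big[W_1\II\{W_1>T\}\big]\Big).
\]
By Lemma~\ref{lem:cut}, this vanishes when we let $n$, then $L$, then $T$ tend to infinity.

\emph{The groups.} Identify a function of the covariates with its vector of sample values. We have $\EE\Delta_g(\delta)=\EE\Delta_g(f)$. The coefficients of $\Delta_g$ are at most one in absolute value, so centering gives $|\Delta_g(f)|\le2L\,SS_g(f)$. It remains to show that $\EE\sum_gSS_g(f)=o(n)$ for fixed $L$.

Let $h$ be continuous with compact support, and cover the support by a bounded number of small boxes. Each box is an interval, so at most two groups lie partly inside it. Every other group lies within one of these boxes or misses the support. By uniform continuity, $\EE\sum_gSS_g(h)=o(n)$. Finally,
\[
\sum_gSS_g(f)\le2\sum_gSS_g(h)+2\sum_i\big(f(X_i)-h(X_i)\big)^2,
\]
and such $h$ are dense in $L^2(P)$. This proves the first claim.

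\emph{The comparison.} By locality, all but a bounded number of the blocks meeting the support of $h$ have small diameter, with probability tending to one. The same argument then shows that the within-block sum of squares of $f$ has mean $o(n)$. With $\tau=\EE\delta_1$ and $\bar f_k$ the block mean of $f$, it follows that $\EE\sum_kn_k(\bar f_k-\tau)^2=n\var(f(X_1))+o(n)$. As $n_k\ge2$,
\begin{align*}
\EE\sum_kn_k^2(\tau_{k,\cS}-\tau)^2&=n\big[\var(\delta_1)-\var(f(X_1))\big]+\EE\sum_kn_k^2(\bar f_k-\tau)^2\\
&\ge n\big[\var(\delta_1)+\var(f(X_1))\big]-o(n).
\end{align*}
Replacing $\tau$ by $\tau_{\cS}$ changes the left side by $O(\sqrt n)$, and $a_k=(1+o(1))n_k^2/n^2$ uniformly. The claim follows from $\EE[\vpm]-V=\EE\sum_ka_k(\tau_{k,\cS}-\tau_{\cS})^2-\var(\delta_1)/n$.
\end{proof}

For the remark on hybrid designs, note that~\eqref{eq:exact} holds for any layout when $K\ge3$. The replacement term has conditional mean $n_k^2\var(\htau_k\mid\cS)/n^2-\EE[q(e^{(k)})\mid\cS]$, so that block drops out of~\eqref{eq:exact}. The proof of Lemma~\ref{lem:cut} applies unchanged to the small blocks alone.

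\section{Bias of $\vad$: proof of Theorem~\ref{thm:main}}\label{app:adapt}

\begin{proof}
A tilde marks a quantity computed from truncated potential outcomes. Note that $n\ge4$ and $b\ge2$.

\emph{Truncation.} Let $H=\sum_{i,z}Y_i(z)^2\II\{|Y_i(z)|>\Lambda\}$. Consider a symmetric quadratic form in the $2n$ potential outcomes, with absolute row sums at most $\omega$. Truncation changes it by at most $2\omega H$, because each deleted product is bounded by the square of its larger factor.

For $\var(\htau\mid\cS)$, the entries within block $k$ are $\pm n^{-2}\operatorname{cov}(I_{iz},I_{jz'})$, where $I_{iz}=\II\{Z_i=z\}n_k/n_{z,k}$. Each covariance is at most $\EE[I_{iz}I_{jz'}]+1$ in absolute value, and $\sum_{j\in B_k}I_{jz'}=n_k$, so $\omega\le4b/n^2$. For $S^2(tc)/n$, we have $\omega=4/n^2\le2b/n^2$. Thus truncation changes each of $\var(\htau\mid\cS)$ and $V_{\cS}$ by at most $12bH/n^2$. This is the conditional mean of the first term of $R$.

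Under stratified sampling, $\var(\htau)=\sum_{k,z}n_k^2\sigma_k^2(z)/(n^2n_{z,k})$, where $\sigma_k^2(z)$ is the stratum variance. Since $\var(Y)-\var(\widetilde Y)\le3\EE[Y^2\II\{|Y|>\Lambda\}]$, truncation lowers it by at most $3b\,\EE[H]/n^2$.

\emph{Fluctuation given the layout.} We have $|\widetilde u_i|\le2b\Lambda$. Changing the data in one block changes at most $2b$ entries of $\widetilde u$, so it moves $\widetilde u$ by at most $8b^2\Lambda$ in $\ell_1$ norm. Off-diagonal entries of $M$ outside the groups equal $-1/(n^2(n-1))$, so the absolute row sums of $M$ are at most $3L/n^2$. From $q(v)-q(w)=(v-w)'M(v+w)$, the change in $q(\widetilde u)$ is at most $96b^3L\Lambda^2/n^2$. At most two other terms of~\eqref{eq:lay} change, each by at most $16b^2\Lambda^2/n^2$. For $L\le\Lambda$ the total change is at most $\gamma=112b^3\Lambda^3/n^2$.

A function of $K$ independent inputs, each of which can change it by at most $\gamma$, has variance at most $K\gamma^2/4$ \citep[Corollary 3.2]{BLM}. As $K\le n/2$,
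\begin{equation}\label{eq:sd}
\operatorname{sd}\big(\vLt\mid\cS\big)\le40\,b^3\Lambda^3n^{-3/2}.
\end{equation}
The same bound holds under stratified sampling, given the layouts. In both frameworks, taking the minimum over $\Lambda$ values of $L$ therefore loses at most $40b^3\Lambda^4n^{-3/2}$ in expectation. With Theorem~\ref{thm:fin} and the truncation bounds, this proves (a) for these two frameworks.

\emph{Fluctuation under SRS.} We have $|\Delta_g(\widetilde\delta)|\le16L^2\Lambda^2$, and there are at most $n/(2L)$ groups. Apply Lemma~\ref{lem:sort} to the odd-numbered groups and then to the even-numbered groups. In each case the expected negative part of the sum is at most a bound on its conditional standard deviation. Writing $x_-=\max(-x,0)$,
\begin{equation}\label{eq:neg}
\frac{\EE\big(\sum_g\Delta_g(\widetilde\delta)\big)_-}{n(n-1)}\le\frac{32L^2\Lambda^2\sqrt{n/(2L)}}{n(n-1)}\le32\Lambda^4n^{-3/2}.
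\end{equation}
By~\eqref{eq:key}, $\min_L\vLt\ge V_{\cS}-D$, where
\[
D=|V_{\cS}-\widetilde V_{\cS}|+\sum_{L\le\Lambda}\bigg\{\big|\vLt-\EE[\vLt\mid\cS]\big|+\frac{\big(\sum_g\Delta_g(\widetilde\delta)\big)_-}{n(n-1)}\bigg\}
\]
and the groups in each summand are those of layout $L$. The truncation bound, \eqref{eq:sd} and~\eqref{eq:neg} give $\EE D\le\EE R$. Hence $\EE[\vad]\ge\EE[V_{\cS}]=V$, completing (a).

\emph{Asymptotics.} With $b$ bounded, finite variance gives $n\EE R\to0$. Fix $L$. As a function of the observed outcome vector $y$, the estimator $\vL$ is a positive semidefinite quadratic form bounded by $Cn^{-2}\|y\|^2$, with $C$ depending only on $b$ and $L$. Minkowski's inequality gives
\[
\big(\EE\vLt\big)^{1/2}\le\big(\EE\vL\big)^{1/2}+\big(Cn^{-2}\EE H\big)^{1/2}.
\]
Since $\EE\vL=O(1/n)$ and $\EE H=o(n)$, we get $\EE[\vad]\le\EE[\vL]+o(1/n)$ for every fixed $L$. Theorem~\ref{thm:fixedL} and part (a) give the first limit in (b). The second follows from
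\[
\EE\big|\vad-V_{\cS}\big|=\EE[\vad]-V+2\,\EE\big(\vad-V_{\cS}\big)_-\le\EE[\vad]-V+2\,\EE R.\qedhere
\]
\end{proof}

\section{Impossibility results}\label{app:imp}

\subsection{Proof of Theorem~\ref{thm:noexact} (Exact unbiasedness)}

\begin{proof}
Suppose $T$ is such an estimator. Let $X$ have a finitely supported law $P$, let $Y(c)=0$, and let $Y(t)$ be Bernoulli with mean $1/2+\epsilon\phi(X)$ given $X$. The bias is $(\EE\delta_1)^2-\EE[\htau^2-T]$.

Given covariates $x=(x_1,\dots,x_n)$, the mean of $\htau^2-T$ is a polynomial in the numbers $\epsilon\phi(x_i)$, affine in each. Write its quadratic part as $\epsilon^2\sum_{i\ne j}c_{ij}(x)\phi(x_i)\phi(x_j)$. If $i$ and $j$ are certain to be paired, their treated outcomes are never both seen, so $c_{ij}(x)=0$. After averaging over relabelings, we may write $c_{ij}(x)=c(x_i,x_j;x_{-ij})$, symmetric in the first two arguments and in the rest. The coefficient of $\epsilon^2$ in the bias is
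\[
\iint h_P(x,y)\phi(x)\phi(y)\,dP(x)\,dP(y),\qquad h_P(x,y)=1-n(n-1)\EE\,c(x,y;X_3,\dots,X_n).
\]
The bias is nonnegative and vanishes at $\epsilon=0$, so $h_P$ is positive semidefinite on the support of $P$. Adding vanishing mass at finitely many other points shows that it is a positive semidefinite kernel on all of $\RR^d$.

For $\phi\equiv1$ the bias is identically zero, so $\EE\sum_{i\ne j}c_{ij}(X)=1$ for every $P$. A symmetric function is determined by its means under i.i.d.\ sampling, as one sees by comparing coefficients of the atom probabilities. Hence
\begin{equation}\label{eq:sumc}
\sum_{i\ne j}c_{ij}(x)=1\quad\text{for every }x .
\end{equation}

Now let $x_1,\dots,x_n$ be the vertices of a convex polygon. Fix $i\ne j$, let $P$ be any law on the other vertices, and let $C$ be their convex hull. If $x\notin C$ and $y$ is close enough to $x$, or equal to it, then $x$ and $y$ are paired whenever the other units lie in $C$. For greedy blocking this holds because they are each other's nearest neighbors. For optimal blocking, $\|x-a\|+\|x-a'\|-\|a-a'\|$ has a positive minimum over $a,a'\in C$. So pairing $x$ with $a$ and $y$ with $a'$ costs more than pairing $x$ with $y$ and $a$ with $a'$.

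Thus $h_P(x,x)=h_P(x,y)=h_P(y,y)=1$, and positive semidefiniteness forces $h_P(x,\cdot)=h_P(y,\cdot)$. The complement of $C$ is connected because $d\ge2$, so $h_P\equiv1$ there. In particular $\EE\,c(x_i,x_j;X_3,\dots,X_n)=0$ for every such $P$. Comparing coefficients gives $c_{ij}(x_1,\dots,x_n)=0$. This holds for all $i\ne j$, contradicting~\eqref{eq:sumc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:notight} (Tight rules)}

\begin{proof}
Let $X$ be uniform on $[0,1]$, let $Y(c)=0$, and let $Y(t)$ be Bernoulli with mean $\theta(X)$. Here $\theta$ belongs to the space $\Theta$ of measurable functions into $[1/4,3/4]$, which is complete in the $L^1$ metric. For $G$ a power of two, define a rule $\mathcal R_G$ as follows. Divide $[0,1]$ into $G$ equal bins. Set aside one random unit from each bin with an odd count, and pair these in increasing order. Pair the rest uniformly at random within bins. Pairs are always numbered by their least unit label. The sequence $\mathcal R_{G_n}$ is tight whenever $G_n\to\infty$.

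\emph{Reduction to fixed bins.} Let $\beta(n,G,\theta)$ be $n$ times the bias of $T_n$, and suppose the theorem is false. Then the sets
\[
F_j=\{\theta:\beta(n,G,\theta)\le1/100\text{ for all }n,G\ge j\}
\]
cover $\Theta$. They are closed, by Fatou's lemma and continuity of $V$ in $\theta$. By the Baire category theorem, some $F_j$ contains a ball. We may take its center to be constant on the bins of some $G\ge j$, with values $t_g\in(1/4,3/4)$. Fix this $G$ and a small $\eta>0$. Let $I_g\subset I_g'\subset I_g''\subset J_g$ be the intervals centered at $t_g$ with half-widths $\eta$, $\eta+\eta^2$, $\eta+2\eta^2$ and $\eta+3\eta^2$. For small $\eta$, every function with constant value $\theta_g\in J_g$ on each bin $g$ lies in the ball.

\emph{Two mixtures.} Under $\QQ_0$, draw the $\theta_g$ independently and uniformly from $J_g$, and use $\mathcal R_G$. Then for $n\ge j$,
\begin{equation}\label{eq:Q0}
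n\EE_{\QQ_0}T_n\le n\EE_{\QQ_0}V_{\cS}+1/100 .
\end{equation}
Under $\QQ_1$, draw them from $I_g$, and modify $\mathcal R_G$ when all bins hold at least $n/(2G)$ units. In that event, consider in each bin the units not set aside. If the fraction with $Y_i(t)=1$ lies in $I_g'$, pair them uniformly among the pairings with the most discordant pairs, a pair being discordant if its two values of $Y(t)$ differ.

The modified rule looks at outcomes, but it is a limit of permitted rules. Divide each bin into many equal pieces, label the pieces with independent Bernoulli$(\theta_g)$ draws, and let $Y(t)$ be the label of the piece containing $X$. For each labeling, the rule depends only on covariates, so $T_n$ is conservative. Averaged over labelings, the experiment agrees with $\QQ_1$ unless two units share a piece. That event has vanishing probability as the pieces shrink. On it, the density of the observed data relative to $\QQ_0$ is bounded in terms of $n$ alone, and $T_n$ is $\QQ_0$-integrable by~\eqref{eq:Q0}. Passing to the limit gives
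\begin{equation}\label{eq:Q1}
\EE_{\QQ_1}T_n\ge\EE_{\QQ_1}V_{\cS}.
\end{equation}

\emph{The variances differ.} Here $n\var(\htau\mid\cS)$ is the number of discordant pairs divided by $n$. As $n\to\infty$, it tends to $G^{-1}\sum_g\theta_g(1-\theta_g)$ under $\QQ_0$ and to $G^{-1}\sum_g\min(\theta_g,1-\theta_g)$ under $\QQ_1$. In both cases $S^2(tc)\to\bar\theta(1-\bar\theta)$, and $nV_{\cS}\le1$. Since $\min(\theta,1-\theta)-\theta(1-\theta)\ge1/16$ on $[1/4,3/4]$,
\begin{equation}\label{eq:gap}
n\EE_{\QQ_1}V_{\cS}\ge n\EE_{\QQ_0}V_{\cS}+1/16-O(\eta)-o(1).
\end{equation}

\emph{The observed data hardly differ.} We show that, uniformly over the observed data,
\begin{equation}\label{eq:LR}
d\QQ_1/d\QQ_0\le(1+O(\eta))^G+o(1).
\end{equation}
Since $T_n\ge0$, this contradicts \eqref{eq:Q0}--\eqref{eq:gap} for small $\eta$ and large $n$.

Condition on the covariates, the set-aside units and their assignments. Both laws factor over bins, so fix a bin and drop its subscript. The ratio $|J|/|I|$ and the outcome of a set-aside unit each contribute a factor $1+O(\eta)$. If some bin holds fewer than $n/(2G)$ units, the two rules agree and we are done. Otherwise our bin has $k\to\infty$ pairs. Let $s$ count the ones among the $2k$ values of $Y(t)$, and let $r$ count the ones among the $k$ treated units. By symmetry, the observed data in the bin have the same law given $r$ under both mixtures. With $p_\theta$ the Binomial$(k,\theta)$ mass function, it suffices to show, uniformly in $r$, that
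\begin{equation}\label{eq:bin}
\int_I\QQ_1(r\mid\theta)\,d\theta\le(1+o(1))\int_Jp_\theta(r)\,d\theta .
\end{equation}

We use one fact about binomial likelihoods. If $\theta'$ lies between $\theta$ and the observed proportion in $k$ trials, the likelihood at $\theta'$ is at least $e^{k\,\mathrm{KL}(\theta'\|\theta)}$ times that at $\theta$, where KL is the Bernoulli relative entropy. This factor is exponentially large when $|\theta'-\theta|\ge\eta^2/2$. Split the left side of~\eqref{eq:bin} into three cases.

\begin{enumerate}
\item $s/(2k)\notin I'$. The pairing is uniformly random, as under $\QQ_0$. Apply the fact to $s$, and integrate $\theta'$ over the outer half of the relevant component of $I'\setminus I$. This case contributes $o(1)\int_Jp_\theta(r)\,d\theta$.

\item $s/(2k)\in I'$ and $r/k\notin I''$. Given the pairs and outcomes, $r$ is a sum of $k$ independent Bernoulli variables with average mean $\pi=s/(2k)$. By \citet[Theorem 1]{Hoe}, its mass at $r$ is at most $e^{-k\,\mathrm{KL}(r/k\|\pi)}\le(k+1)p_\pi(r)$. Apply the fact to $r$, with $\theta'$ in the outer half of the relevant component of $I''\setminus I'$. This case also contributes $o(1)\int_Jp_\theta(r)\,d\theta$.

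\item $s/(2k)\in I'$ and $r/k\in I''$. Concentration of the beta distribution gives $\int_Jp_\theta(r)\,d\theta=(1-o(1))/(k+1)$. Under the modified pairing, $r$ is Binomial$(s,1/2)$ if $s\le k$, and $k-r$ is Binomial$(2k-s,1/2)$ if $s\ge k$. Enlarging the range of $\theta$ to $[0,1]$ makes $s$ uniform on $\{0,\dots,2k\}$. So this case contributes at most
\[
\frac1{2k+1}\sum_{a=0}^k2^{-a}\bigg[\binom ar+\binom a{k-r}\bigg]=\frac2{2k+1}.
\]
The equality holds because the two sums are twice the probabilities that $k+1$ fair coin tosses give more than $r$ heads and at most $r$ heads, respectively.
\end{enumerate}
Together these give~\eqref{eq:bin}, and hence~\eqref{eq:LR}.
\end{proof}

\end{document}
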